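\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{question}{Question}

\newcommand{\define}[1]{{\bf\boldmath #1}}
\newcommand{\maps}{\colon}
\newcommand{\inv}{^{-1}}
\newcommand{\N}{\mathbb N}
\newcommand{\Mon}{\mathsf{Mon}}
\newcommand{\FinBij}{\mathsf{FinBij}}
\newcommand{\FinInj}{\mathsf{FinInj}}
\newcommand{\SG}{\mathrm{SG}}
\newcommand{\Bip}{\mathrm{Bip}}
\newcommand{\FSym}{\mathrm{FSym}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\Gen}{\mathcal G}
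\newcommand{\sw}[2]{\langle #1\;#2\rangle}

\title{Embedding Theorems for Network Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which kinds of network can be specified by finitely many local rules, when auxiliary generators are allowed. Call a network model \emph{faithful} if adding isolated vertices never identifies two networks. We show that a finitely generated faithful network model embeds in a finitely presented one exactly when its equations are recursively enumerable. A single finitely presented model, with generators on at most two vertices and relations on at most three, contains all of these. This holds both for monoids and for groups. We also characterize word problems in $\NP$ by embeddings with short derivations, and, for groups with injective disjoint union, decidable word problems by embeddings into simple groups. Faithfulness cannot be dropped: we construct a finitely generated network model of finite groups which has decidable word problem but embeds in no finitely presented model.
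\end{abstract}

\section{Introduction}

\subsection*{Two Radio Bands}

Suppose each boat in a fleet must be assigned one of two radio bands, and linked boats must use different bands. A planner overlays proposed links, keeps track of the resulting graph while an assignment exists, and records only ``infeasible'' once none does. Such a kind of network is described by a \emph{network model} in the sense of Baez, Foley, Moeller, and Pollard \cite{BFMP, Thesis}: a monoid of networks for each set of vertices, together with operations of relabelling and disjoint union. The monoidal Grothendieck construction turns this data into a symmetric monoidal category, and from there into an operad for assembling networks.

To hand a network model to a computer, we would like to list a few generators and a few rewriting rules, each mentioning a few vertices and applicable anywhere in a network of any size. Moeller's free network models \cite{NNM, Thesis} supply the generators. But our fleet has no such list of rules, since a long odd cycle is infeasible while every small part of it is feasible. The natural remedy is to enlarge the language with auxiliary generators, taking care that no new equations arise between the old networks.

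\begin{question}
Which network models embed in a finitely presented network model? How many vertices must its rules mention?
\end{question}

\subsection*{Three Vertices}

A network model is \emph{faithful} if distinct networks stay distinct when isolated vertices are added. This holds for the usual models of graphs, multigraphs, hypergraphs, and partitions. We call a presentation \emph{triangular} if each generator involves at most two vertices and each relation at most three. Our first result says that constraints on any number of agents can be derived from constraints on three.

\begin{mainthm}\label{thm:A}
Every faithful network model embeds in a faithful network model with a triangular presentation. The same holds among network models of groups.
\end{mainthm}

\subsection*{Finite Presentations}

The consequences of finitely many rules can be enumerated by a program. Our main theorem says that for faithful models there is no other restriction, and that one list of rules serves for all of them.

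\begin{mainthm}\label{thm:B}
There is a faithful network model $U$, with a finite triangular presentation, into which every faithful recursively presented network model embeds. Hence for a finitely generated faithful network model $F$ the following are equivalent:
\begin{enumerate}
\item the word problem of $F$ is recursively enumerable;
\item $F$ embeds in a finitely presented network model;
\item $F$ embeds in $U$.
\end{enumerate}
The same holds among network models of groups, with a network model of groups in place of $U$.
\end{mainthm}

These embeddings use no extra vertices and no extra vertex colors. An equation between networks on $n$ vertices is derived on those $n$ vertices.

\subsection*{Derivations and Decisions}

Finer information about the word problem is reflected in finer embeddings.

\begin{mainthm}\label{thm:C}
A finitely generated faithful network model has word problem in $\NP$ if and only if it embeds in a finitely presented network model in which its true equations have derivations of polynomial length. The target can be taken to be $U$. The same holds among network models of groups.
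\end{mainthm}

\begin{mainthm}\label{thm:D}
Let $G$ be a finitely generated network model of groups whose disjoint union maps are injective. Then $G$ has decidable word problem if and only if there are embeddings $G \hookrightarrow B \hookrightarrow H$ of network models, with $B(S)$ a simple group for every nonempty $S$, and $H$ finitely presented.
\end{mainthm}

Finally, we show that the hypothesis of faithfulness is needed, and that for groups the number three is optimal.

\begin{mainthm}\label{thm:E}
\leavevmode
\begin{enumerate}
\item There is a finitely generated network model of finite groups with decidable word problem which embeds in no network model having a presentation of bounded arity.
\item The network model of symmetric groups embeds in no network model of groups having a presentation of arity at most two.
\end{enumerate}
\end{mainthm}

\subsection*{Earlier Work}

For a single group, Theorem \ref{thm:B} is Higman's embedding theorem \cite{Higman}, and for a single semigroup it is due to Murskii \cite{Murskii}. The corresponding cases of Theorem \ref{thm:C} are due to Birget, Ol'shanskii, Rips, and Sapir \cite{BORS} and to Birget \cite{Birget}. We use these four results as tools. They do not apply level by level, since that would produce unrelated overgroups of growing complexity, whose new generators ignore the law that networks on disjoint vertices commute. Theorem \ref{thm:E} shows that this law is a real obstruction.

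Theorem \ref{thm:D} is modeled on a theorem of Boone and Higman \cite{BH}. For a single group, it was recently proved that the simple group can itself be finitely presented \cite{OpenAI}. We do not prove the analogous strengthening for network models.

Bounds on the arity of rules have been studied for particular circuit languages. Cl\'ement, Delorme, and Perdrix \cite{CDP} showed that a complete set of rules for quantum circuits must involve arbitrarily many qubits, whereas boundedly many suffice when ancillas are available. Theorems \ref{thm:A} and \ref{thm:B} give general results of the second kind, with auxiliary gates in place of auxiliary wires.

Several of our devices have older sources. Reducing infinitely many relations to finitely many orbits, by means of finitely generated stabilizers, is the method behind Cornulier's presentations of wreath products \cite{Cornulier}. In Section \ref{sec:registers}, the argument for groups is a version of Fell's absorption principle and resembles Higman's rope trick \cite{Higman}, while the argument for monoids resembles the hidden functions of Bergstra and Tucker \cite{BT}. The first counterexample was suggested by quantum cellular automata, which are locally inner but may need extra wires to become inner \cite{ANW}.

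\subsection*{Outline of the Paper}

Section \ref{sec:pres} defines presentations and gives examples. In Section \ref{sec:inflation} we give each vertex room to hold other vertices, so that any equation can be moved to a single vertex. This proves Theorem \ref{thm:A}. In Section \ref{sec:registers} we give each vertex a register in which its equations can be checked, and prove Theorem \ref{thm:B}. Theorems \ref{thm:C} and \ref{thm:D} are proved in Section \ref{sec:word}, and Theorem \ref{thm:E} in Section \ref{sec:counter}. The results we quote from group theory are stated in Appendix \ref{app}.

\section{Presentations of Network Models}
\label{sec:pres}

A \define{network model} is a lax symmetric monoidal functor $F \maps (\FinBij,+) \to (\Mon,\times)$. These are the one-colored network models of \cite{Thesis}. We always assume that $F(\emptyset)$ is trivial. We write overlay as multiplication, the laxator as $\sqcup$, and $[n]$ for $\{1,\dots,n\}$. If every $F(S)$ is a group, $F$ is a \define{network model of groups}. An \define{embedding} is a monoidal natural transformation with injective components.

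\begin{lem}\label{lem:FI}
A network model is the same as a functor $F \maps \FinInj \to \Mon$ with $F(\emptyset)$ trivial such that, for disjoint subsets $S,T \subseteq V$, the images of $F(S)$ and $F(T)$ in $F(V)$ commute. Morphisms correspond to natural transformations.
\end{lem}
\begin{proof}
Given a network model, let the inclusion $S \to S+T$ act by $x \mapsto x \sqcup 1$. This is functorial by the unit and associativity laws. Since $\sqcup$ is a homomorphism,
\[ (x \sqcup 1)(1 \sqcup y) = x \sqcup y = (1 \sqcup y)(x \sqcup 1). \]
Conversely, given such a functor, this formula defines a natural homomorphism $\sqcup$, and it is unital, associative, and symmetric. The same formulas match up the morphisms.
\end{proof}

We use this description from now on. An element of $F(V)$ is \define{supported on $S$} if it comes from $F(S)$. The model is \define{faithful} if it sends injections to injections. For an infinite set $\Omega$, let $F(\Omega)$ be the colimit of the $F(A)$ over finite $A \subseteq \Omega$. Permutations of $\Omega$ act on $F(\Omega)$, and one which fixes $A$ pointwise fixes everything supported on $A$.

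\begin{defn}
Let $\Gen$ be a set of \define{generators}, each with a positive \define{arity}. A \define{letter on $S$} is a symbol $g_\kappa$, where $g \in \Gen$ has arity $a$ and $\kappa \maps [a] \to S$ is an injection. Its support is the image of $\kappa$. A \define{relation of arity $a$} is an equation between two words in letters on $[a]$. A \define{presentation} consists of generators and relations. The network model it presents sends $S$ to the monoid generated by the letters on $S$, subject to two kinds of rule:
\begin{itemize}
\item letters with disjoint supports commute;
\item each relation of arity $a$ holds after relabelling along any injection $[a] \to S$.
\end{itemize}
A \define{derivation} is a sequence of words, each obtained from the last by applying one rule once.
\end{defn}

A morphism from the presented model to $F$ is the same as a choice of an element of $F([a])$ for each generator of arity $a$, such that the relations hold. A presentation has \define{arity at most $a$} if all its generators and relations do. Any presentation of a monoid $M$ can be read as a list of generators and relations of arity one, which we refer to as \define{$M$ in arity one}.

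Suppose $F$ has a countable list of generators with computable arities. Its \define{word problem} is the set of triples $(n,r,r')$ such that the words $r,r'$ are equal in $F([n])$. The size of such a triple is $n+|r|+|r'|$. We say $F$ is \define{recursively presented} if, for some such list, it has a recursively enumerable set of defining relations. Since derivations can be enumerated, it is equivalent to ask for a recursively enumerable word problem. In particular, a finitely generated submodel of a finitely presented model is recursively presented.

\begin{expl}[\textbf{Edge-weighted networks}]
Let $M$ be a monoid. Take its elements as generators of arity two, with the multiplication table of $M$ and the equations $m_{12}=m_{21}$ as relations. This presents Moeller's graph product of copies of $M$ over Kneser graphs \cite{NNM}. When $M$ is the Boolean monoid, with non-identity element $e$, the further relation $e_{12}e_{13}=e_{13}e_{12}$ gives the model $\SG$ of simple graphs.
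\end{expl}

\begin{expl}[\textbf{Two radio bands}]\label{ex:bands}
Let $\Bip$ be the quotient of $\SG$ which identifies all non-bipartite graphs on each vertex set. It is faithful and finitely generated, with decidable word problem. Let $\Bip_a$ be the quotient which identifies only the graphs containing an odd cycle of length at most $a$. These two models agree on sets of size at most $a$. So a presentation of $\Bip$ of arity at most $a$, with $a \ge 3$, would give a morphism $\Bip \to \Bip_a$ preserving edges. There is none, since two different odd cycles longer than $a$ are equal in $\Bip$ and distinct in $\Bip_a$.
\end{expl}

\begin{expl}[\textbf{Circuits}]\label{ex:circuits}
The permutations of $\{0,1\}^S$, and the unitary operators on $(\mathbb C^d)^{\otimes S}$, form faithful network models of groups. A set of gates generates a submodel. Its words are circuits, and its word problem is circuit equivalence.
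\end{expl}

\begin{expl}[\textbf{Block sums}]
The symmetric groups, the general linear groups over a ring, and the automorphism groups of free groups each form a faithful network model, with block sum as disjoint union.
\end{expl}

\section{Inflation}
\label{sec:inflation}

The idea of this section is to replace each vertex by infinitely many slots, each of which behaves like a vertex of the original model. An equation involving many vertices can then be handled by swapping all of them into the slots of one.

\subsection{Permuting slots}

Let $R$ be the disjoint union of three copies of $\N$, called rays. A natural number denotes the corresponding point of the first ray, so that $[a] \subseteq R$ and $0 \notin [a]$. \define{Houghton's group} $\Pi$ consists of the permutations of $R$ which are eventually translations on each ray. It contains the group $\FSym(R)$ of finitely supported permutations. It is finitely presented, and the pointwise stabilizer $\Pi_A$ of each finite $A \subseteq R$ is finitely generated (Lemma \ref{lem:houghton}).

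An element $(i,x) \in S \times R$ is a \define{slot over $i$}. Let $P(S)$ be the group of permutations of $S \times R$ generated by $\Pi^S$ and $\FSym(S \times R)$. Extending permutations by the identity makes $P$ a network model. Let $\tau \in P([2])$ exchange $(1,0)$ and $(2,0)$.

\begin{lem}\label{lem:P}
The network model $P$ is presented by $\Pi$ in arity one, the generator $\tau$, and finitely many further relations of arity at most three.
\end{lem}
\begin{proof}
First impose $\tau_{12}=\tau_{21}$, and make $\tau_{12}$ commute with a finite generating set of $\Pi_{\{0\}}$ at vertex $1$. For distinct slots $u,v$ we define an element $\sw uv$. If both lie over $i$, it is their transposition in the copy of $\Pi$ at $i$. If they lie over $i \ne j$, it is $p\tau_{ij}p\inv$, for any $p \in \Pi^S$ taking $(i,0),(j,0)$ to $u,v$. This is independent of $p$, because $\tau_{ij}$ commutes with $\Pi_{\{0\}}$ at $i$ and at $j$, and with $\Pi$ at all other vertices. We have
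\[ \sw uv = \sw vu, \qquad p \sw uv p\inv = \sw{pu}{pv} \quad (p \in \Pi^S). \]

Next we want the standard defining relations of $\FSym(S \times R)$ on its transpositions:
\begin{equation}\label{eq:sym}
\sw uv^2 = 1, \qquad \sw uv \sw wz \sw uv = \sw{w'}{z'},
\end{equation}
where $w',z'$ are the images of $w,z$ under the transposition $(u\;v)$. For each $k \le 3$, impose as relations of arity $k$ the finitely many instances with slots in $[k] \times \{0,1,2,3\}$. Conjugating by $\Pi^S$ gives every instance over at most three vertices. An instance over four vertices follows from $\sw uv^2=1$ and the commutation of disjointly supported elements.

Let $Q$ be the model so presented. All the relations hold in $P$, so there is a surjection $Q \to P$. By \eqref{eq:sym} there is a homomorphism $\FSym(S \times R) \to Q(S)$ whose composite with this surjection is the inclusion. Its image $N$ is normalized by $\Pi^S$, so each element of $Q(S)$ has the form $np$ with $n \in N$ and $p \in \Pi^S$. If $np$ maps to the identity, then $p$ is finitely supported, so $p \in N$. Since $N$ maps injectively to $P(S)$, we get $np=1$.
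\end{proof}

\subsection{The inflation of a network model}

\begin{defn}
The \define{inflation} of a network model $F$ is given by
\[ W_F(S) = F(S \times R) \rtimes P(S). \]
Its \define{vertex monoid} is $M_F = W_F([1]) = F(R) \rtimes \Pi$.
\end{defn}

If $S$ and $T$ are disjoint, then $F(S \times R)$ commutes with $F(T \times R)$, and $P(S)$ fixes everything supported on $T \times R$. So $W_F$ is a network model, and it consists of groups if $F$ does. The injections $i \mapsto (i,0)$ give a morphism $\eta \maps F \to W_F$.

\begin{lem}\label{lem:faithful}
For any $F$, the model $W_F$ is faithful, and $\eta$ is injective on every faithful submodel of $F$.
\end{lem}
\begin{proof}
Let $\emptyset \ne S \subseteq T$ and let $A \subseteq S \times R$ be finite. If $x,y \in F(A)$ become equal in $F(T \times R)$, they become equal in $F(A')$ for some finite $A' \supseteq A$. There is an injection $A' \to S \times R$ fixing $A$, so they are already equal in $F(S \times R)$. As $P$ is faithful, so is $W_F$.

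Likewise, two networks identified by $\eta$ become equal in $F$ after finitely many vertices are added. If they lie in a faithful submodel, they are equal.
\end{proof}

Fix a generating set $\Gen$ of $F$. We regard $g \in \Gen$ of arity $a$ as an element of $M_F$ through $[a] \subseteq R$, and write $g_i$ for its copy at the vertex $i$. Let $s_a \in P([2])$ exchange $(1,x)$ with $(2,x)$ for every $x \in [a]$.

\begin{prop}\label{prop:W}
The model $W_F$ is presented by $M_F$ in arity one, the generator $\tau$, the further relations of Lemma \ref{lem:P}, and, for each $g \in \Gen$ of arity $a$, the two relations
\begin{equation}\label{eq:move}
\tau_{12}\, g_1 = g_1 \tau_{12}, \qquad s_a\, g_1 = g_2\, s_a .
\end{equation}
\end{prop}
\begin{proof}
These relations hold in $W_F$, so the model $Q$ they present maps to $W_F$. By Lemma \ref{lem:P}, $P$ maps to $Q$. Fix a finite set $S$ and a vertex $i \in S$.

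The pointwise stabilizer of $\{i\} \times [a]$ in $P(S)$ is generated by $\Pi_{[a]}$ at $i$, the copies of $\Pi$ at the other vertices, and the $\tau_{ij}$. Indeed, these generate all finitely supported permutations of the remaining slots, and every element of $\Pi$ agrees outside a finite set with an element of $\Pi_{[a]}$. In $Q(S)$, the element $g_i$ commutes with generators of the first kind by the relations of $M_F$, with the second kind by disjointness, and with the third by \eqref{eq:move}. So it commutes with the whole stabilizer.

For an injection $\kappa \maps [a] \to S \times R$, set
\[ g_\kappa = p\, g_i\, p\inv \in Q(S), \qquad \text{where } p \in P(S) \text{ and } p(i,x)=\kappa(x) \text{ for } x \in [a]. \]
We have just seen that this does not depend on $p$. By the second relation in \eqref{eq:move} it does not depend on $i$. It follows that
\begin{equation}\label{eq:equivariant}
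p\, g_\kappa\, p\inv = g_{p\kappa} \qquad (p \in P(S)).
\end{equation}
If $\kappa$ lands over $i$, we can take $p$ in the copy of $\Pi$ at $i$, so $g_\kappa$ is the corresponding element of the copy of $M_F$ at $i$.

Suppose two words in the $g_\kappa$ have the same value in $F(S \times R)$. Then they have the same value in $F(A)$ for a finite set $A$ of slots. Choose $p \in P(S)$ moving $A$ into $\{i\} \times R$. By \eqref{eq:equivariant}, conjugation by $p$ turns them into words in the copy of $M_F$ at $i$, and these are equal in $M_F$. So the original words are equal in $Q(S)$.

We thus have a homomorphism $F(S \times R) \to Q(S)$. By \eqref{eq:equivariant} it extends to $W_F(S) \to Q(S)$. This is onto, since its image contains every letter, and its composite with $Q(S) \to W_F(S)$ is the identity. Hence both maps are isomorphisms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
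By Lemma \ref{lem:faithful}, a faithful model $F$ embeds in the faithful model $W_F$. The presentation in Proposition \ref{prop:W} is triangular.
\end{proof}

\begin{cor}\label{cor:fp}
If $F$ is finitely presented, then $W_F$ has a finite triangular presentation.
\end{cor}
\begin{proof}
It suffices to present $M_F$ finitely. Start with a finite presentation of $\Pi$. Adjoin each generator $g$ of $F$, and if it has arity $a$, make it commute with a finite generating set of $\Pi_{[a]}$. As above, conjugation then defines elements $g_\kappa$ for all injections $\kappa \maps [a] \to R$, and $\Pi$ permutes them. The monoid $F(R)$ is presented by these letters, the instances of the relations of $F$, and the commutations between disjoint letters. Since $\Pi$ contains $\FSym(R)$, these rules form finitely many $\Pi$-orbits. Imposing one from each orbit gives $F(R) \rtimes \Pi$.
\end{proof}

\begin{lem}\label{lem:effective}
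If $F$ is recursively presented, then so are $W_F$ and $M_F$, uniformly in the presentation. If $F$ is finitely generated, then so is $M_F$. If $F$ is finitely generated and faithful, then a decidable word problem passes from $F$ to $W_F$, and a word problem in $\NP$ passes from $F$ to $M_F$.
\end{lem}
\begin{proof}
The monoid $M_F$ is generated by $\Gen$ and $\Pi$, and $W_F$ by these and $\tau$. Using \eqref{eq:equivariant}, any word can be rewritten as a word in the $g_\kappa$ followed by an explicit permutation. This takes polynomial time when $\Gen$ is finite, as does comparing two such permutations. It remains to test whether two words in the $g_\kappa$ agree in $F(A)$ for some finite $A$. If $F$ is faithful, we can take $A$ to be the set of slots occurring in them.
\end{proof}

\section{Registers}
\label{sec:registers}

When $F$ is finitely generated, all but finitely many relations of $W_F$ now live on a single vertex. One could try to replace $M_F$ by a finitely presented monoid containing it. However, its new generators would have to commute with every network on the other vertices, and this might cause collapse. We instead let the larger monoid act on a separate register, and transfer its equations to $M_F$.

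\begin{defn}
Let $W$ be a network model and $A$ a nonempty set. Let $(W \wr A)(S)$ be the monoid, under composition, of all maps
\[ W(S) \times A^S \to W(S) \times A^S, \qquad (\omega,\alpha) \mapsto (f(\alpha)\,\omega,\ \phi(\alpha)), \]
where $f \maps A^S \to W(S)$ and $\phi \maps A^S \to A^S$ are arbitrary functions.
\end{defn}

Setting $\omega=1$ recovers $f$ and $\phi$. For $S \subseteq T$, we extend $(f,\phi)$ by letting $f$ ignore the new coordinates, mapping its values to $W(T)$, and letting $\phi$ fix the new coordinates. This is a homomorphism. Elements with disjoint supports read and write different registers and multiply by commuting elements, so they commute. Thus $W \wr A$ is a network model. The model $W$ embeds in it, as the pairs with $f$ constant and $\phi$ the identity.

\begin{prop}\label{prop:absorb}
Let $F$ be finitely generated and recursively presented. Then $W_F$ embeds in a finitely presented network model $H$, which consists of groups if $F$ does. If the word problem of $M_F$ is in $\NP$, then $H$ can be chosen so that the true equations of $M_F$ have derivations of polynomial length.
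\end{prop}
\begin{proof}
Write $W=W_F$ and $M=M_F$. Let $X$ be a finite monoid generating set of $M$ which includes a letter $x_0$ for the identity. By Lemma \ref{lem:effective} and Theorem \ref{thm:classical}, $M$ is a subsemigroup of a finitely presented monoid $K$. If $M$ is a group, we take $K$ to be a group. Let $Y$ be the finite set of monoid generators of $K$. For $x \in X$, choose a word $\bar x$ in $Y$ representing it, and extend this notation to words in $X$.

The model $H$ will have generators $X$, $Y$, $\tau$, and at most three more, all of arity one except $\tau$. Its relations will be $x_0=1$, the relations of $K$, the finitely many relations of Proposition \ref{prop:W} other than those of $M$, and finitely many more given below. We will check two things.
\begin{enumerate}
\item[(a)] Words $r,r'$ in $X$ which are equal in $M$ are equal in $H([1])$.
\item[(b)] The generators outside $X \cup \{\tau\}$ can be interpreted in $(W \wr A)([1])$, for some $A$, so that the relations involving them hold.
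\end{enumerate}
By (a) and Proposition \ref{prop:W} there is a morphism $W \to H$. By (b) there is a morphism $H \to W \wr A$. The composite is the inclusion, so $W \to H$ is an embedding. In (a) we may assume $r$ and $r'$ are nonempty, since $x_0=1$. Then $\bar r=\bar r'$ holds in $K$, and so in $H$.

\emph{The case of groups.} Add mutually inverse generators $e,e\inv$ and the relations
\begin{equation}\label{eq:fell}
xy=yx, \qquad e\,\bar x = x\,\bar x\, e \qquad (x \in X,\ y \in Y).
\end{equation}
By induction, $e\,\bar r = r\,\bar r\,e$ for every word $r$ in $X$. So $r = e\,\bar r\,e\inv \bar r\inv$, which proves (a). In particular, all generators of $H$ are invertible.

For (b), let $A=K$. By choosing coset representatives, we get a function $\pi \maps K \to M$ with $\pi(mk)=m\,\pi(k)$ for all $m \in M$. Set
\[ y(\omega,k)=(\omega,yk), \qquad e(\omega,k)=(\pi(k)\,\omega,k). \]
Then $e$ is invertible, the relations of $K$ hold, and $X$ commutes with $Y$. Both $e\bar x$ and $x\bar xe$ send $(\omega,k)$ to $(x\pi(k)\omega,xk)$.

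\emph{The case of monoids.} Add generators $c,d,e$ and the relations
\begin{equation}\label{eq:stack}
c\,\bar x\,c=\bar x\,c, \qquad e\,\bar x\,c = x\,e\,c, \qquad e\,c\,d=1 \qquad (x \in X).
\end{equation}
Let $r=x_1 \cdots x_n$. Applying the first relation along the word from right to left gives $\bar r c = c\,(\bar x_1c) \cdots (\bar x_nc)$. The first two give $ec\,(\bar xc)=x\,ec$. Therefore
\[ e\,\bar r\,c\,d = ec\,(\bar x_1c) \cdots (\bar x_nc)\,d = r\,e\,c\,d = r, \]
which proves (a).

For (b), let $A=K^\N$, regarded as a stack. Write $k{:}\alpha$ for the sequence with head $k$ and tail $\alpha$. Choose any function $\rho \maps K \to M$ which is the identity on $M$, and set
\begin{align*}
y(\omega,\,k{:}\alpha) &= (\omega,\,yk{:}\alpha), & c(\omega,\,k{:}\alpha) &= (\omega,\,\rho(k){:}\alpha),\\
d(\omega,\,\alpha) &= (\omega,\,1_M{:}\alpha), & e(\omega,\,k{:}\alpha) &= (\rho(k)\,\omega,\,\alpha).
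\end{align*}
After $\bar xc$ is applied, the head is $x\rho(k)$, which lies in $M$. This gives the first relation in \eqref{eq:stack}. Both sides of the second send $(\omega,k{:}\alpha)$ to $(x\rho(k)\omega,\alpha)$. The third holds since $\rho(1_M)=1_M$.

In both cases, the formula expressing $r$ through $\bar r$ takes $O(|r|^2)$ steps to derive. If the word problem of $M$ is in $\NP$, Theorem \ref{thm:classical} lets us choose $K$ so that $\bar r=\bar r'$ has a derivation of polynomial length. This proves the last claim.
\end{proof}

Registers also reduce countably many generators to finitely many, as in the theorem of Higman, Neumann, and Neumann \cite{HNN}.

\begin{lem}\label{lem:HNN}
If $F$ is recursively presented, then $W_F$ embeds in a finitely generated recursively presented network model, which consists of groups if $F$ does.
\end{lem}
\begin{proof}
By Lemma \ref{lem:effective}, $W_F$ is recursively presented on $\tau$ and a sequence $\mu_0,\mu_1,\dots$ of elements of $M_F$. We find finitely many elements of some $(W_F \wr A)([1])$ and a computable sequence of words in them which represent the $\mu_n$.

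For monoids, take $A=\N^\N$. Let $d$ push $0$, let $z$ increase the head by one, and let $e(\omega,n{:}\alpha)=(\mu_n\omega,\alpha)$. Then $\mu_n=e\,z^nd$.

For groups, take $A$ to be the free group on $y,z$, acting on the register by left multiplication. The elements $y_n=z^nyz^{-n}$ freely generate a subgroup, so there is a homomorphism from it to $M_F$ with $y_n \mapsto \mu_n$. Using coset representatives, choose $\pi \maps A \to M_F$ with $\pi(y_nk)=\mu_n\pi(k)$, and let $e(\omega,k)=(\pi(k)\omega,k)$. Then $\mu_n=e\,y_n\,e\inv y_n\inv$.

Adjoin these elements as generators to the presentation of $W_F$, with inverses in the second case, and adjoin the formulas for the $\mu_n$ as relations. The result is finitely generated and recursively presented. The inclusion $W_F \to W_F \wr A$ factors through it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Fix a stock of countably many generators of each positive arity. Every recursively presented model is given by a recursively enumerable set of relations on this stock, since unused generators can be set equal to $1$. So we can list all recursively presented models effectively, with repetitions, as $F_0,F_1,\dots$. For groups, give each generator a formal inverse.

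Let $D(S)$ consist of the sequences in $\prod_k W_{F_k}(S)$ with almost all entries equal to $1$. By Lemmas \ref{lem:faithful} and \ref{lem:effective}, $D$ is faithful, is recursively presented, and contains every faithful recursively presented model.

By Lemmas \ref{lem:faithful} and \ref{lem:HNN}, $D$ embeds in a finitely generated recursively presented model $F$. Being faithful, it embeds in $W_F$, and so by Proposition \ref{prop:absorb} in a finitely presented model $H$. We do not know that $H$ is faithful, so we inflate once more and put $U=W_H$. By Lemma \ref{lem:faithful}, $U$ is faithful and contains $D$. By Corollary \ref{cor:fp}, it has a finite triangular presentation. Each step preserves groups.

This proves the first statement, and with it (1)$\Rightarrow$(3). Clearly (3)$\Rightarrow$(2), and we noted (2)$\Rightarrow$(1) in Section \ref{sec:pres}.
\end{proof}

\begin{expl}[\textbf{A universal network operad}]
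The nonempty sets of operations in the network operad $\mathcal O_F$ have the form $S_n \times F([n])$ \cite{BFMP}. An embedding of network models therefore gives an embedding of operads. So $\mathcal O_U$ contains the operad of every faithful recursively presented network model, including that of Example \ref{ex:bands}.
\end{expl}

\section{Word Problems}
\label{sec:word}

\subsection{Short derivations}

Let $F$ be finitely generated and $H$ finitely presented. An embedding $F \to H$ sends each generator to a fixed word. It has \define{short derivations} if the image of every true equation of $F$ has a derivation whose length is polynomial in the size of the equation.

\begin{proof}[Proof of Theorem \ref{thm:C}]
Each step of a derivation changes the length of a word by a bounded amount, so a short derivation is a certificate which can be checked in polynomial time. This gives one direction.

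Conversely, suppose the word problem of $F$ is in $\NP$. By Lemma \ref{lem:effective}, so is that of $M_F$. Take $H$ and $X$ as in Proposition \ref{prop:absorb}. We estimate the cost of moving an equation to one vertex. Let $r=r'$ be a true equation on $[n]$, of size $\ell$. Call an equation of $H$ \emph{cheap} if it has a derivation of length polynomial in $\ell$, and call an element of $\Pi$ \emph{short} if its word length is polynomial in $\ell$. All these polynomials depend only on $F$ and $H$. True equations of polynomial length between words in $X$ are cheap. Below, $\Pi$ always means the copy at vertex $1$, written in the letters $X$.

Let $a$ be the largest arity of a generator of $F$. A \emph{symbol} is an expression $g_\kappa$ or $\sw uv$, each of whose slots either lies over $1$ or has the form $(j,0)$. It is \emph{standard} if its slots over $1$ lie in $\{0,\dots,a+1\}$. Up to renaming the vertices other than $1$, there are finitely many standard symbols. Spell each by a fixed word in $X$ and $\tau$, using only the vertex $1$ and the vertices of its slots. Any true equation between boundedly many such words and letters of $X$ at vertex $1$ has a derivation of bounded length, since up to renaming there are only finitely many of them.

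A \emph{spelling} of a general symbol is a word $qbq\inv$, where $b$ spells a standard symbol and $q$ is a short element carrying that symbol to the given one. Any two spellings $qbq\inv$ and $q'b'q'^{-1}$ of a symbol are cheaply equal. To see this, write $b'=\sigma b\sigma\inv$, at bounded cost, where $\sigma$ is a permutation of $\{0,\dots,a+1\}$ carrying one standard symbol to the other. Then $q\inv q'\sigma$ is a short element of $\Pi_A$, where $A$ is the set of slots of $b$ over $1$. There are finitely many possible $A$. By Lemma \ref{lem:houghton}, this element equals a word of polynomial length in the generators of $\Pi_A$, and the equality is cheap because it holds in $M_F$. Each of those generators commutes with $b$ at bounded cost.

Now let $t_j=\sw{(j,0)}{(1,j)}$ for $2 \le j \le n$. The letters of $r$ and $r'$ map to standard symbols. Consider an equation
\[ t_j\, g_\kappa = g_{t_j\kappa}\, t_j \qquad \text{or} \qquad t_j^2=1 \]
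between symbols whose slots over $1$ lie in $\{0,\dots,n\}$. It involves at most $a+1$ slots over $1$, so it is the conjugate, by a short element, of an equation between standard symbols. By the previous paragraph it is cheap.

Put $t=t_2 \cdots t_n$. Using at most $n\ell$ of these equations, we obtain $tr=r_1t$ and $tr'=r_1't$, where every slot of $r_1$ and $r_1'$ lies over $1$. Thus $r_1$ and $r_1'$ are words of polynomial length in $X$ which are equal in $M_F$. So $tr=tr'$ is cheap, and cancelling $t$ shows that $r=r'$ is cheap.

Finally, the composite $F \to H \to W_H \to U$ is an embedding, by Lemma \ref{lem:faithful} and Theorem \ref{thm:B}. Each rule of $H$ has a derivation of bounded length in $U$, so this embedding also has short derivations.
\end{proof}

\begin{expl}[\textbf{Circuits, revisited}]
A finite set of reversible gates, or of unitary gates with algebraic entries, has decidable circuit equivalence. By Theorem \ref{thm:B}, one finite set of rules on at most three wires is sound and complete for every such gate set, once each gate is translated into a fixed word on the same wires. The auxiliary gates here are formal, and need not act on finite-dimensional spaces. Equivalence of Toffoli circuits is $\mathsf{coNP}$-complete \cite{Jordan}. So Theorem \ref{thm:C} says that Toffoli circuits have a finitely presented extension with short derivations if and only if $\NP=\mathsf{coNP}$.
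\end{expl}

\subsection{Simple groups}

For Theorem \ref{thm:D}, we show that the twisted Brin--Thompson groups of Belk and Zaremsky, recalled in Appendix \ref{app}, can be assembled into a network model.

\begin{proof}[Proof of Theorem \ref{thm:D}]
Note that $G$ is faithful. Suppose it has decidable word problem. Then so does $W=W_G$, by Lemma \ref{lem:effective}. Since $\sqcup$ is injective, an element of $G$ supported on each of two disjoint sets is trivial. The same then holds in $W$.

The group $W(S)$ has trivial center. Indeed, the permutation part of a central element centralizes $\FSym(S \times R)$, so it is trivial. What remains is supported on a finite set of slots and is fixed by a permutation moving that set off itself, so it is trivial too. Hence $W(S)$ acts faithfully by conjugation on $X(S)=W(S) \setminus \{1\}$. Let $B(S)$ be the twisted Brin--Thompson group of this action. It contains $W(S)$, and it is simple when $S$ is nonempty.

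For $S \subseteq T$, the subset $X(S) \subseteq X(T)$ is $W(S)$-invariant. Extend $h \in B(S)$ to the product $C^{X(S)} \times C^{X(T) \setminus X(S)}$ by
\[ (\xi,\zeta) \mapsto (h\xi,\ \gamma(h,\xi)\,\zeta), \]
where $\gamma(h,\xi) \in W(S)$ is the germinal twist. This is the element of $B(T)$ given by the same prefixes and twists as $h$. By \eqref{eq:cocycle}, extension is an injective homomorphism. So $B$ is a functor on $\FinInj$, and $W \to B$ is natural.

If $S,T \subseteq V$ are disjoint, then $X(S)$ and $X(T)$ are disjoint, $W(S)$ fixes $X(T)$ pointwise, and $W(T)$ fixes $X(S)$ pointwise. Split the coordinates into $X(S)$, $X(T)$, and the rest. Then $h \in B(S)$ and $h' \in B(T)$ act by
\[ h(\xi,\xi',\zeta)=(h\xi,\ \xi',\ \gamma(h,\xi)\zeta), \qquad h'(\xi,\xi',\zeta)=(\xi,\ h'\xi',\ \gamma(h',\xi')\zeta). \]
These commute because $W(S)$ and $W(T)$ do. So $B$ is a faithful network model containing $G$.

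An element of $B([n])$ is given by a finite table of bricks and twists. Since equality in $W([n])$ is decidable, uniformly in $n$, we can recognize valid tables and compute a table for a product. A table gives the identity exactly when its twists are trivial and each brick is sent to itself. Taking all tables as generators, we see that $B$ is recursively presented. By Theorem \ref{thm:B}, it embeds in a finitely presented network model.

The converse is Kuznetsov's argument, as in \cite{BH}. The equations of $G$ can be enumerated using $H$. We may assume there is some $b \ne 1$ in some $G([a])$. Let $r$ be a word on $[n]$. By faithfulness we may assume $n \ge a$, and $b \ne 1$ in $G([n])$. If $r \ne 1$, then the congruence on $H([n])$ generated by $r=1$ collapses the simple group $B([n])$, so it identifies $b$ with $1$. If $r=1$, it does not. Thus the words with $r \ne 1$ can also be enumerated, and the word problem is decidable.
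\end{proof}

\begin{question}
In Theorem \ref{thm:D}, can $B$ itself be chosen finitely presented?
\end{question}

\section{Counterexamples}
\label{sec:counter}

\subsection{Without faithfulness}

A substitution which is a conjugation on every small set of vertices preserves every relation of small arity. We build a model with a relation of large arity that such a substitution destroys.

\begin{proof}[Proof of Theorem \ref{thm:E}(1)]
For a finite set $S$, take variables $y_{ij}^+$ and $y_{ij}^-$ for each ordered pair of distinct $i,j \in S$. A \emph{cycle monomial} is a product
\[ y_{i_1i_2}^{\pm}\, y_{i_2i_3}^{\pm} \cdots y_{i_ki_1}^{\pm}, \]
with $k \ge 2$, distinct $i_1,\dots,i_k$, and arbitrary signs. Let $A(S)$ be the polynomial ring over $\mathbb F_2$ in these variables, modulo their squares and all cycle monomials \emph{except} those which visit every vertex of $S$ and have an odd number of minus signs. This is a finite ring, functorial for injections. The excepted monomials are nonzero, since they are squarefree and divisible by no other cycle monomial.

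Let $x_i$ exchange $y_{ij}^+$ with $y_{ij}^-$ for every $j$, and fix the other variables. Let $E(S) \subseteq (\mathbb Z/2)^S$ be the group of products of an even number of the $x_i$. These preserve the parity of the signs on a cycle through all of $S$, so $E(S)$ acts on $A(S)$. Extending matrices by the identity, we get a network model of finite groups
\[ S \mapsto \mathrm{GL}_S(A(S)) \rtimes E(S). \]
Indeed, for disjoint $S$ and $T$ the matrices occupy different blocks, and $E(S)$ fixes the variables coming from $T$.

Write $e_{ij}(f)$ for the elementary matrix with $f$ in position $(i,j)$. Let $F$ be the submodel generated by the involutions $e_{12}(y_{12}^+)$ and $x_1x_2$, both of arity two. Its word problem is decidable by direct calculation.

Suppose $F$ embeds in a model $H$ with a presentation of arity at most $a \ge 1$. Take $n>2a+1$. For a letter $h$ of $H$ on $[n]$, put
\[ \theta(h)=(x_1x_j)\,h\,(x_1x_j), \]
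where $j \ne 1$ lies outside the support of $h$. Another choice $j'$ gives the same element, since $x_jx_{j'}$ commutes with $h$. Each defining rule of $H([n])$ involves at most $2a$ vertices, so a single $j$ serves for all its letters. Hence $\theta$ respects these rules and defines an endomorphism of $H([n])$.

The element $e_{ik}(y_{ik}^+)$ is a word in letters supported on $\{i,k\}$. So $\theta$ acts on it as conjugation by $x_1x_j$ with $j \notin \{1,i,k\}$. This changes the sign when $i=1$, and has no effect otherwise.

Now use $[e_{ij}(f),e_{jk}(f')]=e_{ik}(ff')$ for distinct $i,j,k$. The iterated commutator of $e_{12}(y_{12}^+),\dots,e_{n-1,n}(y_{n-1,n}^+)$ is $e_{1n}(y_{12}^+ \cdots y_{n-1,n}^+)$. Two matrices $e_{1n}(f)$ and $e_{n1}(f')$ commute exactly when $ff'=0$. So this commutator commutes with $e_{n1}(y_{n1}^+)$, because the cycle monomial with no minus signs vanishes. Applying $\theta$, we conclude that
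\[ y_{12}^-\,y_{23}^+ \cdots y_{n-1,n}^+\,y_{n1}^+=0 \]
in $A([n])$. But this is one of the excepted monomials.
\end{proof}

\subsection{With only two vertices}

\begin{proof}[Proof of Theorem \ref{thm:E}(2)]
Let $H$ be a network model of groups with a presentation of arity at most two, and suppose it contains the symmetric groups. Write $t_{ij}$ for the transposition $(i\;j)$. In $H([3])$, let $C_i$ be the image of $H(\{i\})$, and let $C=C_1C_2C_3$. For $\{i,j,k\}=[3]$, let $A_k$ be generated by $C$ and the image of $H(\{i,j\})$.

The letters of any defining rule of $H([3])$ lie in a single $A_k$. Hence $H([3])$ is the free product of $A_1,A_2,A_3$ amalgamated over $C$. By the normal form theorem for amalgams, $A_2 \cap \langle A_1,A_3 \rangle = C$. The equation
\begin{equation}\label{eq:braid}
t_{13}=t_{12}\,t_{23}\,t_{12}
\end{equation}
therefore puts $t_{13}$ in $C$. By symmetry, all the $t_{ij}$ lie in $C$.

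Since the $C_i$ commute with each other, $C/Z(C)=\prod_i C_i/Z(C_i)$, where $Z$ denotes the center. The first coordinate of $t_{23}$ is trivial, because $t_{23}$ commutes with $C_1$. Exchanging the vertices $2$ and $3$ fixes $C_1$ pointwise, so $t_{12}$ and $t_{13}$ have the same first coordinate $q$. Then \eqref{eq:braid} gives $q=q^2$, so $q=1$. By symmetry, every coordinate of every $t_{ij}$ is trivial. So the $t_{ij}$ are central in $C$ and commute with each other, which is false in $S_3$.
\end{proof}

\appendix
\section{Background from Group Theory}
\label{app}

\begin{thm}\label{thm:classical}
A finitely generated group with recursively enumerable word problem embeds in a finitely presented group \cite{Higman}. The same holds for semigroups \cite{Murskii}. If the word problem is in $\NP$, the target can be chosen so that equal words are joined by derivations of polynomial length \cite{BORS, Birget}.
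\end{thm}

In the semigroup case, we adjoin an identity to the target to obtain a finitely presented monoid. The embedding need not preserve identities.

\begin{lem}\label{lem:houghton}
Houghton's group $\Pi$ is finitely presented. For finite $A \subseteq R$, the group $\Pi_A$ is finitely generated, and its word length is bounded by a polynomial in the word length of $\Pi$. A transposition of two points at positions at most $N$ has word length polynomial in $N$.
\end{lem}
\begin{proof}
Finite presentation is due to Brown \cite{Brown}. Renumbering the rays of $R \setminus A$ gives an isomorphism $\Pi_A \cong \Pi$.

Any two rays form a line. As generators of $\Pi$ we may take, for each of these three lines, its shift and one adjacent transposition. An adjacent transposition at position at most $N$ is a conjugate of a generator by $O(N)$ shifts, which gives the last claim. Say an element has size at most $N$ if, from position $N$ onward on each ray, it is a translation by at most $N$. An element of length $N$ has size $O(N)$. An element of size $N$ is a product of $O(N)$ shifts and a permutation of the first $O(N)$ points on the rays, so it has polynomial length. The isomorphism $\Pi_A \cong \Pi$ changes sizes by $O(N+|A|)$, and the remaining claim follows.
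\end{proof}

Let a group $\Gamma$ act faithfully on a nonempty countable set $X$, and let $C=\{0,1\}^\N$. Then $\Gamma$ acts on $C^X$ by permuting coordinates. A \define{brick} is a subset of $C^X$ obtained by prescribing finite prefixes in finitely many coordinates. Two bricks and a \define{twist} $g \in \Gamma$ determine a homeomorphism from one brick to the other: delete the first prefixes, apply $g$, and insert the second prefixes. The \define{twisted Brin--Thompson group} consists of the homeomorphisms of $C^X$ which have this form on each piece of a finite partition into bricks. It contains $\Gamma$.

\begin{thm}[{\cite[Section 2 and Theorem 3.4]{BZ}}]
The twisted Brin--Thompson group is simple. The twist used by an element $h$ near a point $\xi$ does not depend on the partition. This \define{germinal twist} $\gamma(h,\xi)$ satisfies
\begin{equation}\label{eq:cocycle}
\gamma(h'h,\xi)=\gamma(h',h\xi)\,\gamma(h,\xi).
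\end{equation}
\end{thm}

\end{document}
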